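\documentclass[a4paper,11pt]{article}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cyc}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Confdim}{Confdim}
\DeclareMathOperator{\Sym}{Sym}

\title{Random groups are not lattices in hyperbolic buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study geometric actions of random groups on buildings, in Gromov's density model.
We show that at every density $d<1/2$, with overwhelming probability, no group quasi-isometric to the random group acts geometrically on a thick regular hyperbolic building.
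For triangular chambers, this was known for finite index subgroups at densities $d<1/4$, by work of Kharlampovich and Vdovina.
We also exclude type-preserving geometric actions on thick two-dimensional buildings of arbitrary Coxeter type.

One of the main tools is the notion of a skeleton of a generalized polygon, a sparse subgraph from which the polygon can be reconstructed.
Skeletons give an upper bound for the number of building lattices of bounded Euler characteristic, and we show that this number is too small to account for random groups.
\end{abstract}

\section{Introduction}

A random group at density $d$ is the quotient of a free group of rank $k\geq 2$ by $\lfloor(2k-1)^{d\ell}\rfloor$ random relators of large length $\ell$ (see Definition~\ref{def:model}).
A hyperbolic building is a building whose apartments are real hyperbolic spaces tiled by a compact Coxeter polytope; in dimension two it is called Fuchsian.
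Random groups and uniform lattices in Fuchsian buildings are two of the main sources of hyperbolic groups with one-dimensional boundary, and the usual invariants have difficulty telling them apart.

Random groups have been studied from many angles since Gromov showed that they are infinite and hyperbolic for $d<1/2$ \cite{Gro93,Oll04}.
They act geometrically on CAT(0) cube complexes for $d<1/6$ \cite{OW11} and have property~(T) for $d>1/3$ \cite{Zuk03,KK13}.
Dahmani, Guirardel and Przytycki proved that they do not split and that their boundary is a Menger curve \cite{DGP11}.
The conformal dimension of this boundary grows linearly with $\ell$, as shown by Mackay at low densities \cite{Mac16} and by Frost in general \cite{Fro22}.
Each of these features also occurs among lattices in Fuchsian buildings.
The study of those lattices goes back to Bourdon \cite{Bou97} and to Gaboriau and Paulin \cite{GP01}; torsion-free examples with triangular chambers were constructed in \cite{KV10}, and quasi-isometric rigidity is due to Bourdon and Pajot \cite{BP00} and Xie \cite{Xie06}.

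It is therefore natural to ask whether a random group can be, virtually, a lattice in a building.
This problem was recently taken up by Kharlampovich and Vdovina \cite{KV26}.
They exclude Euclidean buildings and hyperbolic buildings of dimension other than two, and they reduce the case of Fuchsian buildings with non-triangular chambers to a fixed point property on square complexes.
Their main theorem deals with triangular chambers: if $d<1/4$, then no finite index subgroup of the random group acts geometrically on a thick hyperbolic building of this kind.
The range $1/4\leq d<1/2$ remained open.
It contains the range where random groups are known to have property~(T), as do the lattices in all sufficiently thick triangular buildings.

\medskip

In this paper, we settle the problem for thick regular hyperbolic buildings at all densities and up to quasi-isometry.
We also treat two-dimensional buildings whose Coxeter type is arbitrary.
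The two parts of our result are proved in Theorems~\ref{th:hyp} and~\ref{th:twodim}, respectively.

\begin{mainthm}
Let $k\geq 2$ and $0<d<1/2$.
With overwhelming probability, the random group $G$ on $k$ generators at density $d$ has the following properties.
\begin{enumerate}[\rm (i)]
\item No group quasi-isometric to $G$, and in particular no finite index subgroup of $G$, acts geometrically on a thick regular locally finite hyperbolic building.
\item The group $G$ has no type-preserving geometric action on a thick locally finite building of dimension at most two.
\end{enumerate}
\end{mainthm}

The building is allowed to depend on $G$ in any way.
Regularity means that the size of a panel depends only on its type; it is automatic for triangular chambers.
Part (ii) makes no claim about buildings with spherical residues of rank three, nor about arbitrary finite index subgroups.

As in \cite{KV26}, the proof is a counting argument; the idea that a generic group has no short description goes back to Kapovich and Schupp \cite{KS05}.
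We take two ingredients from \cite{KV26}: the use of conformal dimension to force large thickness, and a displacement bound for actions on hyperbolic spaces, which we have to extend to a subgroup of index two.
The two steps of \cite{KV26} that restrict the density are the count of all triangular presentations of a given size, and the recovery of the relators from the group.
We replace both.

Our first tool is the notion of a \emph{skeleton} of a generalized polygon (Definition~\ref{def:skeleton}).
A skeleton determines the polygon, and a polygon of large order has a skeleton containing an arbitrarily small proportion of its edges.
This is reminiscent of the way in which Kleitman and Winston count graphs without $4$-cycles \cite{KW82}.
It allows us to describe a finite quotient of a building with far fewer data than a general complex of the same size.

Our second tool is a bound on the probability that a random group belongs to a prescribed list of marked groups (Proposition~\ref{pr:list}).
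It uses only asphericity, and therefore holds up to density $1/2$.

\paragraph*{Outline of the paper.}

Section~\ref{se:random} contains the probabilistic part of the argument.
In Section~\ref{ss:model}, we fix the model and show that the even subgroup of a random group is perfect.
Section~\ref{ss:disp} is devoted to the displacement bound, and Section~\ref{ss:list} to lists of marked groups.

Section~\ref{se:build} is about buildings and does not involve random groups.
After some preliminaries in Section~\ref{ss:prelim}, we isolate the class of locally triangular buildings in Section~\ref{ss:loctri}.
In Section~\ref{ss:count}, we construct skeletons and count the finite quotients of these buildings; the main result there is Theorem~\ref{th:count}.

We combine the two parts in Section~\ref{se:actions}.
Section~\ref{se:appl} gives two applications, to actions that permute the types and to the quasi-isometry type of some graph products.

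\section{Random groups}\label{se:random}

In this section, we collect the properties of random groups that we need.
Constants may depend on $k$ and $d$, but never on $\ell$.

\subsection{The density model}\label{ss:model}

\begin{defn}\label{def:model}
Fix an integer $k\geq 2$ and a real number $0<d<1/2$, and let $b=2k-1$.
Let $\F$ be the free group of rank $k$; its generators and their inverses are called \emph{letters}.
\begin{enumerate}[(i)]
\item Let $\Cyc_\ell$ be the set of cyclically reduced words of length $\ell$, so that $|\Cyc_\ell|\leq 2b^\ell$.
Let $N=\lfloor b^{d\ell}\rfloor$, and choose $r_1,\dots,r_N\in\Cyc_\ell$ independently and uniformly.
The \emph{random group} is $G=\F/\langle\!\langle r_1,\dots,r_N\rangle\!\rangle$.
A property holds \emph{with overwhelming probability} (w.o.p.) if its probability tends to $1$ as $\ell\to\infty$.
\item Let $\F^+$ be the subgroup of words of even length.
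It is free of rank $2k-1$ and is generated by the set $E$ of reduced words of length two.
The \emph{even subgroup} $G^+$ is the image of $\F^+$ in $G$; it has index at most two.
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Section 9.B]{Gro93}, \cite{Oll04}; see also \cite[Chapter I]{Oll05}}]\label{th:basic}
W.o.p., the group $G$ is torsion-free, non-elementary and hyperbolic, and its presentation complex is aspherical.
\end{thm}

In particular, w.o.p.\ we have $\chi(G)=1-k+N$, so that $\chi(G^+)\leq 2N$.
Moreover, the boundary $\partial G$ has topological dimension at most one, by \cite{BM91}.

Recall that the \emph{conformal dimension} of $\partial G$ is the infimum of the Hausdorff dimensions of the Ahlfors regular metrics that are quasisymmetric to a visual metric.
It is a quasi-isometry invariant.

\begin{thm}[{\cite[Theorem 1.1]{Fro22}}]\label{th:frost}
There is a constant $\kappa>0$ such that w.o.p.\ $\Confdim(\partial G)\geq\kappa\ell$.
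\end{thm}

We will only use that the lower bound tends to infinity.

\begin{notn}\label{not:tails}
For distinct letters $u$ and $v$, let $T_{u,v}$ be the set of reduced words of length $\ell-1$ whose first and last letters both differ from $u^{-1}$ and $v^{-1}$.
If $y\in T_{u,v}$, then $uy$ and $vy$ belong to $\Cyc_\ell$.
Choosing the letters from left to right shows that $|T_{u,v}|\geq b^{\ell-3}$.
\end{notn}

\begin{lem}\label{le:perfect}
W.o.p., the group $G^+$ is perfect.
\end{lem}
\begin{proof}
Fix distinct letters $u$ and $v$.
The group $Q=\F/[\F^+,\F^+]$ is virtually $\Z^{2k-1}$, so the image of $T_{u,v}$ in $Q$ has $O(\ell^{2k-1})$ elements.
Let $T\subseteq T_{u,v}$ be a largest fibre.
Then $|T|/|\Cyc_\ell|\geq c\,\ell^{1-2k}$ for some constant $c>0$.
Since $N$ is exponential in $\ell$, w.o.p.\ there are relators $uy$ and $vy'$ with $y,y'\in T$.
The word $(uy)(vy')^{-1}$ is trivial in $G$ and is congruent to $uv^{-1}$ modulo $[\F^+,\F^+]$.
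Hence the image of $uv^{-1}$ lies in $[G^+,G^+]$.
The finitely many words $uv^{-1}$ make up the generating set $E$.
\end{proof}

\subsection{Actions on hyperbolic spaces}\label{ss:disp}

We call a geodesic metric space \emph{$\delta$-hyperbolic} if its Gromov products satisfy
\[ (p\mid p'')_x\geq\min\{(p\mid p')_x,\,(p'\mid p'')_x\}-\delta \]
for all points $x,p,p',p''$.
Applying this inequality twice gives the following fact.
\begin{itemize}
\item[$(*)$] If $y$ and $y'$ lie on geodesics from $x$ to $p$ and to $p'$, at the same distance $\rho\leq(p\mid p')_x$ from $x$, then $\dist(y,y')\leq 4\delta$.
\end{itemize}

Our goal in this section is Proposition~\ref{pr:disp}.
For $G$ in place of $G^+$, this is \cite[Theorem 3]{KV26}, which builds on the automata of \cite{DGP11}.
We follow the proof of \cite{KV26}, using blocks of even length.

\begin{defn}
Fix an even integer $B\geq 2$ so large that $h:=kb^{B-1}$ satisfies $h/12\geq b^{(1-d/3)B}$.
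\begin{enumerate}[(i)]
\item A \emph{block} is a reduced word of length $B$.
There are $2h$ blocks, they lie in $\F^+$, and $h/k\leq h/2$ of them begin with any given letter.
\item A \emph{rule} consists of a block $w_0$ and, for each block $v$, a set $U_v$ of at least $h/12$ blocks $w$ such that $vw$ is reduced.
A word \emph{obeys} the rule if it has the form $w_0w_1\cdots w_j$ with $w_i\in U_{w_{i-1}}$ for all $i\geq 1$.
\end{enumerate}
\end{defn}

\begin{lem}\label{le:rule}
W.o.p., every rule is obeyed by some word that consists of at most $\ell$ blocks and is trivial in $G$.
\end{lem}
\begin{proof}
The number of rules does not depend on $\ell$, so we may fix one.
Let $K$ be the multiple of $B$ with $2\leq\ell-K\leq B+1$.
The rule is obeyed by at least $(h/12)^{2K/B-1}\geq c\,b^{(2-2d/3)\ell}$ reduced words of length $2K$, for some constant $c>0$.
Each of them consists of $2K/B\leq\ell$ blocks.

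Write such a word as $w=u_1u_2^{-1}$ with $u_1$ and $u_2$ of length $K$.
There is a word $z$ of length $\ell-K$ with $u_1z,u_2z\in\Cyc_\ell$.
Indeed, the first and the last letter of $z$ each have to avoid at most two letters, so we can take $z=a^{\ell-K-1}a'$ for suitable letters $a$ and $a'\neq a^{-1}$.
We then have $w=(u_1z)(u_2z)^{-1}$.

It follows that each of the $\lfloor N/2\rfloor$ independent elements $r_{2i-1}r_{2i}^{-1}$ equals one of our words with probability at least $\frac{c}{4}b^{-2d\ell/3}$.
W.o.p., at least one of them does.
\end{proof}

\begin{prop}\label{pr:disp}
There is a constant $a$ such that w.o.p.\ the following holds.
For every $\delta>0$ and every isometric action of $G^+$ on a $\delta$-hyperbolic geodesic space, there is a point $x$ with
\[ \dist(x,ex)\leq\delta\ell^{a}\quad\text{for all } e\in E . \]
In particular, if $G^+$ acts on a tree and preserves its bipartition, then it fixes a vertex.
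\end{prop}
\begin{proof}
Assume that the conclusion of Lemma~\ref{le:rule} holds and that $\ell^2\geq 16h+1$.
Let $\Phi(x)=\sum_w\dist(x,wx)$, where $w$ runs over the blocks, and choose $x$ with $\Phi(x)\leq\inf\Phi+\delta$.
Write $|w|=\dist(x,wx)$.
We will show that $|w|\leq\delta\ell^{h+1}$ for all blocks $w$.
This suffices, with $a=h+2$, because every $uv\in E$ is a product of two blocks $(uz)(z^{-1}v)$.

Suppose that $\max_w|w|>\delta\ell^{h+1}$.
Since $|w|=|w^{-1}|$, the numbers $|w|$ take at most $h$ values.
Going down from the largest one, we find a value $\lambda>\delta\ell^2$ such that each block is either \emph{long}, i.e., $|w|\geq\lambda$, or \emph{short}, i.e., $|w|\leq\lambda/\ell$.
Let $\rho=\lambda/4$, and fix a long block $w_0$.

We claim that for every point $p$, at most $h$ long blocks $w$ satisfy $(p\mid wx)_x\geq\rho$.
Let $\varepsilon_w=1$ for these blocks and $\varepsilon_w=0$ for all others, and suppose that $\sum_w\varepsilon_w\geq h+1$.
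Then $\dist(x,p)\geq\rho$; let $y$ be the point at distance $\rho$ from $x$ on a geodesic to $p$.
Consider a block $w$ and a geodesic $\gamma$ from $x$ to $wx$.
If $\varepsilon_w=1$, then by $(*)$, the point $y$ is within $4\delta$ of the point of $\gamma$ at distance $\rho$ from $x$.
If $\varepsilon_{w^{-1}}=1$, then likewise $wy$ is within $4\delta$ of the point of $\gamma$ at distance $\rho$ from $wx$.
Since always $\dist(x,y)=\dist(wx,wy)=\rho$, we obtain in all cases
\[ \dist(y,wy)\leq|w|+2\rho(1-\varepsilon_w-\varepsilon_{w^{-1}})+8\delta . \]
Summing over $w$ gives $\Phi(y)-\Phi(x)\leq-4\rho+16h\delta<-\delta$.
This contradicts the choice of $x$ and proves the claim.

We now construct a rule with initial block $w_0$ such that every word of at most $\ell$ blocks obeying it moves $x$.
This will contradict Lemma~\ref{le:rule}.

Assume first that there are more than $h/3$ short blocks.
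Let $U_v$ be the set of short blocks $w$ such that $vw$ is reduced, that is, $w$ does not begin with a certain letter $u$.
At most $b^{B-2}\leq h/6$ blocks $w$ are such that both $w$ and $w^{-1}$ begin with $u$.
For every other short block $w$, one of $w$ and $w^{-1}$ lies in $U_v$.
Hence $|U_v|\geq h/12$.
A word of at most $\ell$ blocks obeying this rule moves $x$ by at least $\lambda-(\ell-1)\lambda/\ell>0$.

Assume next that there are at most $h/3$ short blocks.
Let $U_v$ be the set of long blocks $w$ such that $vw$ is reduced and $(v^{-1}x\mid wx)_x<\rho$.
By the claim, $|U_v|\geq 2h-h/3-h/2-h=h/6$.
Let $w_0\cdots w_j$ obey this rule, and put $x_0=x$ and $x_i=w_0\cdots w_{i-1}x$.
Then $\dist(x_{i-1},x_i)\geq 4\rho$ and $(x_{i-1}\mid x_{i+1})_{x_i}<\rho$.
We show by induction that $(x_0\mid x_{i+1})_{x_i}<\rho+\delta$ for $1\leq i\leq j$.
This is clear for $i=1$.
For $i>1$, the induction hypothesis gives
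\[ (x_0\mid x_{i-1})_{x_i}=\dist(x_{i-1},x_i)-(x_0\mid x_i)_{x_{i-1}}>3\rho-\delta>\rho+\delta , \]
and the assertion follows from hyperbolicity, applied to $x_{i-1},x_0,x_{i+1}$ at $x_i$.
Therefore $\dist(x_0,x_{i+1})>\dist(x_0,x_i)+2\rho-2\delta>\dist(x_0,x_i)$ for $1\leq i\leq j$, and the word moves $x$.

Finally, a tree is $\delta$-hyperbolic for every $\delta>0$.
Taking $\delta$ small, we find a vertex that each $e\in E$ moves by less than $2$.
If the bipartition is preserved, then this vertex is fixed.
\end{proof}

\subsection{Lists of marked groups}\label{ss:list}

We now show that a random group does not belong to any short list that is given in advance.
The following lemma is a weak form of Ollivier's theorem on the cogrowth of random groups \cite{Oll05b}; we deduce it directly from asphericity.

\begin{lem}\label{le:few}
W.o.p., at most $|\Cyc_\ell|/N$ words of $\Cyc_\ell$ are trivial in $G$.
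\end{lem}
\begin{proof}
Choose $d'$ with $d<d'<1/2$, let $N'=\lfloor b^{d'\ell}\rfloor$, and draw further independent relators $r_{N+1},\dots,r_{N'}$.
Given $r_1,\dots,r_N$ for which the conclusion fails, the probability that none of the further relators is trivial in $G$ is at most $\exp(-(N'-N)/N)$, which tends to $0$.
If one of them is trivial in $G$, then its $2$-cell is attached along a loop that is null-homotopic in the rest of the presentation complex of $r_1,\dots,r_{N'}$.
This complex is then homotopy equivalent to a wedge with a $2$-sphere.
By Theorem~\ref{th:basic} at density $d'$, the probability of this event tends to $0$.
\end{proof}

\begin{prop}\label{pr:list}
For each $\ell$, let $\mathcal{K}_\ell$ be a set of at most $N^{4N/5}$ normal subgroups of $\F^+$.
Then w.o.p., the kernel of $\F^+\to G^+$ does not belong to $\mathcal{K}_\ell$.
\end{prop}
\begin{proof}
For $K\in\mathcal{K}_\ell$, let $D(K)=\{r\in\Cyc_\ell\mid rr_1^{-1}\in K\}$; this set depends only on $K$ and $r_1$.
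Let $A_K$ be the event that $|D(K)|\leq|\Cyc_\ell|/N$ and $r_2,\dots,r_N\in D(K)$.
Conditioning on $r_1$ shows that $A_K$ has probability at most $N^{-(N-1)}$.
So the probability that some $A_K$ occurs is at most $N^{1-N/5}$.

Suppose that the kernel is $K\in\mathcal{K}_\ell$.
As $rr_1^{-1}\in\F^+$ for all $r\in\Cyc_\ell$, the set $D(K)$ then consists precisely of the words of $\Cyc_\ell$ that are trivial in $G$.
Hence either $A_K$ occurs or the conclusion of Lemma~\ref{le:few} fails.
\end{proof}

\section{Two-dimensional buildings}\label{se:build}

Our goal in this section is to bound the number of finite quotients of those buildings on which a random group could conceivably act; see Theorem~\ref{th:count}.

\subsection{Preliminaries}\label{ss:prelim}

We refer to \cite{AB08} for the basic theory of buildings.
For us, a \emph{chamber system} over a finite set $S$ is a set of chambers together with, for each $s\in S$, a partition into \emph{$s$-panels}.

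\begin{defn}
Let $\Delta$ be a building of type $(W,S)$, with Coxeter matrix $(m_{st})$ and finite rank $n=|S|$.
\begin{enumerate}[(i)]
\item We call $\Delta$ \emph{thick} if each panel has at least three chambers, and \emph{locally finite} if each panel is finite.
It is \emph{regular} if there are numbers $q_s$ such that each $s$-panel has $q_s+1$ chambers.
\item We say that $\Delta$ has \emph{dimension at most two} if no three elements of $S$ generate a finite group, i.e., if its Davis realization has dimension at most two.
\item The \emph{chamber graph} of $\Delta$ has the chambers as its vertices, two distinct chambers being joined when they share a panel.
An action on a locally finite building is \emph{geometric} if it has finite chamber stabilizers and finitely many orbits on chambers.
\end{enumerate}
\end{defn}

A \emph{generalized $m$-gon} is a bipartite graph of diameter $m$ and girth $2m$.
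If $m_{st}<\infty$, then each residue of type $\{s,t\}$ is a generalized $m_{st}$-gon, with panels as vertices and chambers as edges.
The next theorem combines results of Feit and Higman, of Higman, and of Haemers and Roos.

\begin{thm}[{see \cite[Sections 1.5 and 1.7]{VM98}}]\label{th:FH}
Consider a finite generalized $m$-gon in which all valencies are at least three.
Then $m\in\{2,3,4,6,8\}$, and the valency is constant on each of the two classes of vertices, say $q+1$ and $q'+1$.
If $m\geq 3$, then $q'\leq q^3$ and $q\leq q'^3$.
\end{thm}

\subsection{Locally triangular buildings}\label{ss:loctri}

\begin{defn}
A building is \emph{locally triangular} if it is thick and locally finite, its rank is at least three, all $m_{st}$ are finite, and
\[ 1/m_{st}+1/m_{tu}+1/m_{su}<1\quad\text{for all distinct } s,t,u\in S . \]
\end{defn}

\begin{lem}\label{le:reduce}
Let $\Lambda$ be an infinite hyperbolic group that fixes a vertex whenever it acts on a tree preserving the bipartition.
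If $\Lambda$ has a type-preserving geometric action on a thick locally finite building $\Delta$ of dimension at most two, then $\Delta$ is locally triangular.
\end{lem}
\begin{proof}
Suppose that $m_{st}=\infty$ for some $s,t$, and let $I=S\setminus\{s,t\}$.
Consider the connected bipartite graph whose vertices are the residues of types $I\cup\{s\}$ and $I\cup\{t\}$ and whose edges are the residues of type $I$.
It is well known that this graph is a tree; we recall why.

Let $R_0,\dots,R_j$ be the edges of a path without backtracking, with $j\geq 1$.
Then $R_{i-1}$ and $R_i$ are distinct and lie in a residue of type $I\cup\{u_i\}$, where $u_i$ alternates between $s$ and $t$.
Choose $c_0\in R_0$, let $c_i$ be the projection of $c_{i-1}$ on $R_i$, and let $w_i\in W_{I\cup\{u_i\}}$ be the Weyl distance from $c_{i-1}$ to $c_i$.
The only right descent of $w_i$ is $u_i$.
By induction, the product $w_1\cdots w_i$ is reduced and its only right descent is $u_i$.
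Indeed, $w_1\cdots w_{i-1}$ has no right descent in $I\cup\{u_i\}$, so lengths add and the right descents of $w_1\cdots w_i$ in $I\cup\{u_i\}$ are those of $w_i$; and no element has both $s$ and $t$ as right descents.
Hence the Weyl distance from $c_0$ to $c_j$ is not in $W_I$, so $R_j\neq R_0$.

It follows that $\Lambda$ stabilizes a vertex of this tree, say a residue $R$ of type $I\cup\{t\}$.
All chambers then lie at bounded distance from $R$.
This is absurd, since a chamber at Weyl distance $(st)^j$ from a chamber of $R$ is at distance $2j$ from $R$.

So all $m_{st}$ are finite.
The rank is at least three because $\Delta$ is infinite.
By the assumption on the dimension, $1/m_{st}+1/m_{tu}+1/m_{su}\leq 1$ for all distinct $s,t,u$.
If equality holds, then the chamber graph contains an isometric copy of the Cayley graph of a Euclidean triangle group.
This is impossible, as the chamber graph is quasi-isometric to $\Lambda$.
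\end{proof}

\begin{lem}\label{le:param}
A locally triangular building is regular, all its labels $m_{st}$ with $s\neq t$ lie in $\{2,3,4,6,8\}$, and $q_t\leq q_s^9$ for all $s,t\in S$.
\end{lem}
\begin{proof}
The $s$-panels of two adjacent chambers lie in a common residue of rank two, so regularity and the assertion about the labels follow from Theorem~\ref{th:FH}.
If $m_{st}\geq 3$, then $q_t\leq q_s^3$.
If $m_{st}=2$, then any third type $u$ has $m_{su},m_{tu}\geq 3$, and $q_t\leq q_u^3\leq q_s^9$.
\end{proof}

\begin{defn}\label{def:Y}
For a chamber system $X$ over $S$, we define a square complex $Y(X)$ as follows.
Its vertices are the chambers, the panels and the residues of rank two.
Each chamber is joined to each of its panels, and each $s$-panel is joined, for every $t\neq s$, to the $\{s,t\}$-residue containing it.
For each chamber $c$ and each pair $\{s,t\}$, we attach a square along the cycle through $c$, its $s$-panel, its $\{s,t\}$-residue and its $t$-panel.
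\end{defn}

If $\Delta$ is locally triangular, then $Y(\Delta)$ is its Davis realization and is contractible \cite{Dav98}.
The point of the next lemma is that the constant does not depend on the rank or on the thickness.

\begin{lem}\label{le:delta}
There is an absolute constant $\delta_0>0$ such that the chamber graph of every locally triangular building $\Delta$ is $\delta_0$-hyperbolic.
\end{lem}
\begin{proof}
We use the standard piecewise hyperbolic metric on $Y(\Delta)$.
Take a regular hyperbolic $2m$-gon of side length $2\varepsilon$, and cut it into $2m$ quadrilaterals along the segments from its centre to the midpoints of its sides.
Each quadrilateral has angle $\pi/m$ at the centre, two right angles, and a fourth angle $\alpha_m$ that tends to $\pi-\pi/m$ as $\varepsilon\to 0$.
Fix $\varepsilon$ such that $\alpha_m\geq\pi-\pi/m-\pi/72$ for all $m\in\{2,3,4,6,8\}$.
Give each square of type $\{s,t\}$ the shape of this quadrilateral for $m=m_{st}$, with the angle $\alpha_m$ at the chamber.

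The link of a residue of rank two is a generalized $m$-gon with edges of length $\pi/m$, and the link of a panel is a complete bipartite graph with edges of length $\pi/2$.
The link of a chamber is the complete graph on $S$, with edges of length $\alpha_{m_{st}}$.
In this graph, a $3$-cycle has length at least $3\pi-23\pi/24-3\pi/72=2\pi$, because each $1/m_{st}$ is a multiple of $1/24$.
A $4$-cycle has at most two edges with label $2$, so its length is at least $4\pi-5\pi/3-4\pi/72>2\pi$.
A longer cycle has length at least $5(\pi/2-\pi/72)>2\pi$.
So no link has a cycle shorter than $2\pi$, and $Y(\Delta)$ is CAT($-1$) by \cite[Chapter II.5]{BH99}.

Adjacent chambers are at distance at most $2\varepsilon$ in $Y(\Delta)$, and every point is within a bounded distance of a chamber.
Conversely, fix a chamber $c_0$, and assign to each vertex of $Y(\Delta)$ its gallery distance from $c_0$, viewing the vertex as a set of chambers.
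The values at the corners of a square differ by at most $8$.
Since there are only five shapes, this function has an extension that is linear on each edge and $C$-Lipschitz on each square, for an absolute constant $C$.
The extension is then $C$-Lipschitz on $Y(\Delta)$.
Hence the chamber graph is quasi-isometric to $Y(\Delta)$ with absolute constants, and the result follows from \cite[Theorem III.H.1.9]{BH99}.
\end{proof}

\begin{lem}\label{le:confdim}
There is an absolute constant $C_0$ such that $\Confdim(\partial\Lambda)\leq C_0\log\sum_{s}q_s$ for every group $\Lambda$ acting geometrically on a locally triangular building.
\end{lem}
\begin{proof}
By Lemma~\ref{le:delta}, the boundary of the chamber graph carries a visual metric whose parameter $\varepsilon_0>0$ is absolute.
By \cite{Coo93}, this metric is Ahlfors regular, and its dimension is $1/\varepsilon_0$ times the exponential growth rate of the graph.
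The growth rate is at most the logarithm of the valency $\sum_s q_s$.
\end{proof}

\subsection{Skeletons and finite quotients}\label{ss:count}

\begin{defn}\label{def:skeleton}
Let $\Gamma$ be a generalized $m$-gon with $m\geq 3$.
A \emph{skeleton} of $\Gamma$ is a spanning subgraph $\Sigma$ with the following property: any two vertices that lie in different classes and are not adjacent in $\Gamma$ are joined in $\Sigma$ by a path of length at most $2m-3$.
\end{defn}

\begin{lem}\label{le:recover}
The graph $\Gamma$ is determined by $m$, its two classes of vertices, and any skeleton $\Sigma$.
\end{lem}
\begin{proof}
Let $x$ and $y$ lie in different classes and be non-adjacent in $\Sigma$.
If they are adjacent in $\Gamma$, then they are not joined in $\Sigma$ by a path of length at most $2m-3$, since $\Gamma$ has girth $2m$.
If they are not adjacent in $\Gamma$, then they are joined by such a path.
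\end{proof}

\begin{prop}\label{pr:skeleton}
For every $0<\theta<1$, there is a number $q(\theta)$ with the following property.
Let $\Gamma$ be a finite generalized $m$-gon with $m\geq 3$ in which all valencies exceed $q(\theta)$.
Then $\Gamma$ has a skeleton containing at most a proportion $\theta$ of its edges.
\end{prop}
\begin{proof}
Let $q+1\geq 3$ be the smallest valency.
By Theorem~\ref{th:FH}, we have $2m-3\leq 13$, and the number of vertices is bounded by a fixed polynomial in $q$.
Let $x$ and $y$ be non-adjacent vertices in different classes, so that $j=\dist(x,y)$ satisfies $3\leq j\leq m$.

We claim that for every set $Z$ of fewer than $q$ edges, there is a path of length at most $2m-3$ from $y$ to $x$ that avoids $Z$.
A vertex at distance less than $m$ from $x$ has at least $q$ neighbours that are further away from $x$.
We can therefore walk from $y$, in $m-j$ steps and avoiding $Z$, to a vertex $z$ at distance $m$ from $x$.
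Each neighbour of $x$ lies on a path of length $m$ from $z$ to $x$.
Since the girth is $2m$, these at least $q+1$ paths are pairwise edge-disjoint, so one of them avoids $Z$.
We obtain a walk of length $2m-j\leq 2m-3$, which proves the claim.

Applying the claim repeatedly, we find at least $q/13$ pairwise edge-disjoint paths of length at most $2m-3$ between $x$ and $y$.
Now let $\Sigma$ be obtained by keeping each edge of $\Gamma$ independently with probability $\theta/2$.
The probability that $\Sigma$ contains none of these paths is at most $\bigl(1-(\theta/2)^{13}\bigr)^{q/13}$.
The number of pairs $\{x,y\}$ is polynomial in $q$, so for large $q$, the graph $\Sigma$ is a skeleton with probability greater than $1/2$.
By Markov's inequality, it contains at most a proportion $\theta$ of the edges with probability at least $1/2$.
\end{proof}

We now turn to quotients of buildings.

\begin{defn}
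A \emph{quotient system} is a chamber system $X=\Lambda\backslash\Delta$, where $\Delta$ is a locally triangular building and $\Lambda$ is a torsion-free group with a type-preserving geometric action on $\Delta$.
We write $n$ for its rank, $\nu$ for its number of chambers, and $q=\min_s q_s$.
\end{defn}

In this situation, the stabilizer in $\Lambda$ of a residue of rank at most two is finite and hence trivial.
Such a residue therefore maps isomorphically onto a residue of $X$.
Moreover, $\Lambda$ acts freely on $Y(\Delta)$ with quotient $Y(X)$, so $Y(X)$ is a finite classifying space for $\Lambda$.
We put $\chi(X):=\chi(Y(X))=\chi(\Lambda)$.

\begin{lem}\label{le:euler}
Every quotient system satisfies
\[ \chi(X)\geq(n-2)\,\nu\left(\frac{n-1}{2}-\frac{n}{q+1}\right). \]
\end{lem}
\begin{proof}
Let $p=\sum_s\nu/(q_s+1)\leq n\nu/(q+1)$ be the number of panels.
The complex $Y(X)$ has at least $\nu+p$ vertices, exactly $n\nu+(n-1)p$ edges, and exactly $\binom{n}{2}\nu$ squares.
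Hence $\chi(X)\geq\binom{n-1}{2}\nu-(n-2)p$.
\end{proof}

\begin{defn}
Let $\theta=1/200$ and $q_0=\max\{q(\theta),\,2900\}$.
We call a quotient system \emph{large} if $n\geq 30$ or $q\geq q_0$.
\end{defn}

\begin{thm}\label{th:count}
For all sufficiently large $N$, there are at most $N^{3N/4}$ large quotient systems $X$ with $\chi(X)\leq 2N$, up to isomorphism and renaming of types.
Each of them satisfies $n\nu\leq 7N$.
\end{thm}
\begin{proof}
We take $S=\{1,\dots,n\}$.
Assume first that $n\geq 30$.
Since $q\geq 2$, Lemma~\ref{le:euler} gives
\[ 2N\geq\chi(X)\geq\nu(n-2)(n-3)/6\geq 4n\nu . \]
For given $n$ and $\nu$, the system $X$ consists of $n$ partitions of a set of size $\nu$, so there are at most $\nu^{n\nu}\leq N^{N/2}$ possibilities.
This case therefore contributes at most $N^{N/2+2}$ systems.

Assume now that $n\leq 29$ and $q\geq q_0$.
Then $n/(q+1)\leq 1/100$, and Lemma~\ref{le:euler} gives $\chi(X)\geq 0.99\,(n-2)\nu$.
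Hence
\begin{equation}\label{eq:nu}
(n-2)\nu\leq 2.03\,N ,
\end{equation}
and in particular $\nu\leq 3N$ and $n\nu\leq 7N$.
Some label $m_{st}$ is at least $4$.
A residue of this type has at least $q^4$ chambers, so
\begin{equation}\label{eq:q}
(q+1)^3\leq q^4\leq\nu .
\end{equation}
Rename the types so that $q_1=q$.
The number of possibilities for $n$, $\nu$, the parameters $q_s$ and the labels $m_{st}$ is polynomial in $N$.
We fix these data and number the panels of each type.

For $t\geq 2$, let $\Gamma_t$ be the bipartite graph whose vertices are the $1$-panels and the $t$-panels of $X$ and whose edges are the chambers.
It has $\nu$ edges and at most $2\nu/(q+1)\leq\theta\nu$ vertices, and its components are generalized $m_{1t}$-gons.
There are at most $\nu^{\theta\nu}$ possibilities for the partition of the vertex set into components.
If $m_{1t}=2$, then this partition determines $\Gamma_t$.
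If $m_{1t}\geq 3$, then by Lemma~\ref{le:recover} and Proposition~\ref{pr:skeleton}, the graph $\Gamma_t$ is determined by the partition together with a set of at most $\theta\nu$ edges.
There are at most $\nu^{2\theta\nu}$ such sets.
Altogether, there are at most
\[ \nu^{3\theta(n-1)\nu}\leq\nu^{6\theta(n-2)\nu} \]
possibilities for the graphs $\Gamma_2,\dots,\Gamma_n$.

Let $P$ be a $1$-panel and let $t\geq 3$.
The $q+1$ chambers of $P$ define a bijection from the neighbours of $P$ in $\Gamma_2$ to the neighbours of $P$ in $\Gamma_t$.
These bijections and the graphs determine $X$: the chambers are the edges of $\Gamma_2$, and the bijections tell us the $t$-panel of each of them.
By \eqref{eq:q}, the number of possibilities for the bijections is at most
\[ \bigl((q+1)!\bigr)^{(n-2)\nu/(q+1)}\leq(q+1)^{(n-2)\nu}\leq\nu^{(n-2)\nu/3} . \]
By \eqref{eq:nu}, the number of systems with the given data is thus at most
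\[ \nu^{(1/3+6\theta)(n-2)\nu}\leq(3N)^{0.74\,N} . \]
Adding up the two cases gives the result.
\end{proof}

\section{Geometric actions of random groups}\label{se:actions}

In this section, we prove the Main Theorem.
We first deal with two-dimensional buildings, and then reduce the case of hyperbolic buildings to them by quasi-isometric rigidity.

\subsection{Buildings of dimension at most two}

\begin{thm}\label{th:twodim}
W.o.p., neither $G$ nor $G^+$ has a type-preserving geometric action on a thick locally finite building of dimension at most two.
\end{thm}
\begin{proof}
It suffices to consider $G^+$.
Let $D=\lfloor\delta_0\ell^a+1\rfloor$, with $a$ as in Proposition~\ref{pr:disp} and $\delta_0$ as in Lemma~\ref{le:delta}.
We begin by defining a list $\mathcal{K}_\ell$ that does not depend on the relators.

Let $X$ be a large quotient system with $\chi(X)\leq 2N$, and let $c$ be a chamber of $X$.
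A closed gallery at $c$, with the type of each step recorded, defines a loop in $Y(X)$.
Consider the homomorphisms $\F^+\to\pi_1(Y(X),c)$ that send each $e\in E$ to the class of a closed gallery of length at most $D$.
Let $\mathcal{K}_\ell$ be the set of their kernels, for all $X$ and $c$.
For each $X$, there are at most $7N$ choices for $c$ and at most $(7N+1)^D$ choices for each gallery.
Since $D$ is polynomial in $\ell$ and $N$ is exponential, Theorem~\ref{th:count} gives
\[ |\mathcal{K}_\ell|\leq N^{3N/4}\cdot 7N\cdot(7N+1)^{D|E|}\leq N^{4N/5} \]
for large $\ell$.

Assume from now on that the conclusions of Theorems~\ref{th:basic} and~\ref{th:frost} and of Propositions~\ref{pr:disp} and~\ref{pr:list} hold, as they do w.o.p.
Suppose that $G^+$ has a type-preserving geometric action on a thick locally finite building $\Delta$ of dimension at most two.
By Proposition~\ref{pr:disp} and Lemma~\ref{le:reduce}, the building $\Delta$ is locally triangular.
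So $X=G^+\backslash\Delta$ is a quotient system, and $\chi(X)=\chi(G^+)\leq 2N$.

If $X$ is not large, then $\sum_s q_s\leq 29\,q_0^9$ by Lemma~\ref{le:param}.
Lemma~\ref{le:confdim} then bounds the conformal dimension of $\partial G=\partial G^+$ by an absolute constant, which contradicts Theorem~\ref{th:frost} for large $\ell$.
Hence $X$ is large.

Now apply Proposition~\ref{pr:disp} to the chamber graph of $\Delta$, which is $\delta_0$-hyperbolic.
We obtain a chamber $\tilde c$ that is joined to each $e\tilde c$, for $e\in E$, by a gallery of length at most $D$.
Let $c$ be the image of $\tilde c$ in $X$.
Under the isomorphism $G^+\cong\pi_1(Y(X),c)$ determined by $\tilde c$, the image of each $e$ is represented by the projection of this gallery.
The kernel of $\F^+\to G^+$ therefore belongs to $\mathcal{K}_\ell$, contradicting Proposition~\ref{pr:list}.
\end{proof}

\subsection{Hyperbolic buildings}

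\begin{defn}
A \emph{hyperbolic building} is a building whose Coxeter group is generated by the reflections in the facets of a compact Coxeter polytope in $\mathbb{H}^j$, where $j\geq 2$.
We realize each chamber as a copy of this polytope, and geometric actions are by cellular isometries that need not preserve types.
A thick regular locally finite hyperbolic building with $j=2$ is called \emph{Fuchsian}.
\end{defn}

A locally finite hyperbolic building is a proper CAT($-1$) space, and its apartments are convex copies of $\mathbb{H}^j$; see \cite{Dav98,GP01}.

\begin{thm}[{\cite[Theorem 1.1]{Xie06}}]\label{th:xie}
Let $\Delta$ be a Fuchsian building that admits a cocompact lattice.
Then every quasisymmetric homeomorphism of $\partial\Delta$ is induced by an automorphism of the polygonal complex $\Delta$.
\end{thm}

\begin{thm}\label{th:hyp}
W.o.p., no group quasi-isometric to $G$ acts geometrically on a thick regular locally finite hyperbolic building.
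\end{thm}
\begin{proof}
Assume that the conclusions of Theorem~\ref{th:basic}, Lemma~\ref{le:perfect} and Theorem~\ref{th:twodim} hold.
Suppose that a group quasi-isometric to $G$ acts geometrically on such a building $\Delta$.
Then there is a quasisymmetric homeomorphism $\partial G\to\partial\Delta$.
Since $\partial\Delta$ contains a sphere of dimension $j-1$ and $\dim\partial G\leq 1$, the building is Fuchsian.
In particular, it has dimension at most two in the sense of Section~\ref{ss:prelim}.

Let $A$ be the automorphism group of the polygonal complex $\Delta$, and let $A_0$ be its type-preserving subgroup, which acts by isometries.
On each chamber, an element of $A$ permutes the types by a dihedral symmetry of the polygon.
Two adjacent chambers give the same symmetry, because they share an edge and its endpoints.
So $A/A_0$ embeds in a dihedral group and is solvable.
Moreover, $A_0$ acts faithfully on $\partial\Delta$, since each point of $\Delta$ is the intersection of two geodesic lines in an apartment.

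The group $G$ acts on $\partial\Delta$ by quasisymmetric homeomorphisms.
By Theorem~\ref{th:xie}, these are induced by elements of $A$.
As $G^+$ is perfect, its elements are induced by elements of $A_0$.
We thus obtain a type-preserving action of $G^+$ on $\Delta$ that extends its action on the boundary.

Being hyperbolic, $G^+$ acts properly and cocompactly on the space of triples of distinct points of $\partial G\cong\partial\Delta$; see \cite{Bow99}.
Send such a triple to the projection of its third point on the line joining the first two.
This map to $\Delta$ is continuous, proper and equivariant, and it is surjective because each point lies in an apartment.
Hence the action of $G^+$ on $\Delta$ is geometric, contradicting Theorem~\ref{th:twodim}.
\end{proof}

\section{Two applications}\label{se:appl}

We close with two consequences of our results.
The first removes the assumption that types are preserved from Theorem~\ref{th:twodim}, unless the rank is exponentially large.
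It rests on the absence of small finite quotients; compare \cite{KL19}.

\begin{prop}\label{pr:permute}
W.o.p., the group $G$ has no geometric action, type-preserving or not, on a thick locally finite building of dimension at most two and of rank at most $N/\ell^2$.
\end{prop}
\begin{proof}
Let $n=\lfloor N/\ell^2\rfloor$.
By Theorem~\ref{th:twodim}, it suffices to show that w.o.p.\ every homomorphism $G^+\to\Sym(n)$ is trivial.

Let $\varphi\colon\F^+\to\Sym(n)$ be non-trivial, so that $\varphi(uv^{-1})\neq 1$ for some letters $u\neq v$.
For each $y\in T_{u,v}$, at least one of $\varphi(uyr_1^{-1})$ and $\varphi(vyr_1^{-1})$ is non-trivial.
By Notation~\ref{not:tails}, whatever $r_1$ is, a proportion at least $1/(2b^3)$ of the words $r\in\Cyc_\ell$ therefore satisfies $\varphi(rr_1^{-1})\neq 1$.
So $\varphi$ factors through $G^+$ with probability at most $\bigl(1-1/(2b^3)\bigr)^{N-1}$.
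The number of homomorphisms $\varphi$ is $(n!)^{2k-1}=\exp(O(N/\ell))$, and the result follows.
\end{proof}

The second consequence separates random groups from two families of hyperbolic groups in which the conformal dimension is also unbounded.

\begin{prop}
W.o.p., the group $G$ is not quasi-isometric to any of the following:
\begin{enumerate}[\rm (i)]
\item a graph product of finite groups of order at least three over a cycle of length at least five;
\item a right-angled Coxeter group whose defining graph is a finite generalized $m$-gon with $m\geq 3$ and with all valencies at least three.
\end{enumerate}
\end{prop}
\begin{proof}
Each of these groups acts geometrically on a Fuchsian building, by \cite{Bou97} in the first case and by \cite[Theorem 4.5]{BX20} in the second.
Now apply Theorem~\ref{th:hyp}.
\end{proof}

\end{document}
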